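\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\un}[1]{\mathbf 1_{(#1)}}

\begin{document}

\title[Short proofs for neural complexity]{Short proofs of the Buzzi--Zambotti theorems on neural complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Buzzi and L. Zambotti placed the neural complexity of Edelman, Sporns and Tononi in a class of functionals called intricacies. They classified these by symmetric laws on $[0,1]$, proved that their maxima grow linearly, and showed that maximizers are not exchangeable and have small support. We give short, self-contained proofs of all four results. The classification comes from evaluating the functional on a single shared bit. The growth theorem, with the exact rate, comes from relabelling configurations at random. The other two arguments also confirm numerical observations of these authors: exchangeable systems of size $N$ have intricacy $O(\log N)$, and maximizers of neural complexity over $d$ symbols charge of order $d^{N/2}$ configurations.
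\end{abstract}

\maketitle

\section{Introduction}

\subsection{Averages of mutual information}
A network can be called complex when its parts behave rather freely and yet carry much information about one another. To measure this, G. Edelman, O. Sporns and G. Tononi \cite{TSE} averaged the mutual information between a subsystem and the rest of the system. The resulting quantity is known as \emph{neural complexity}.

Its mathematical theory is due to J. Buzzi and L. Zambotti \cite{BZ1}. They isolated two properties of neural complexity, described all the averages that share them, and studied the corresponding maximization problem. In a sequel \cite{BZ2} they found the exact growth rate of the maximum. Their classification also supplies the weights in the dynamical theory of Petersen and Wilson \cite{PW}.

The purpose of this paper is to simplify the proof of their classification and growth theorems. The two other main results of \cite{BZ1} have short proofs as well, which we include. No result of \cite{BZ1,BZ2} is assumed. From information theory we need only the textbook facts listed in the Appendix.

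\subsection{Intricacies}
Fix an integer $d\geq2$. A {\bf system} is a family $X=(X_i)_{i\in I}$ of random variables with values in $\{0,\dots,d-1\}$, indexed by a finite set $I\subset\N^*=\{1,2,\dots\}$. For $S\subset I$ we put $X_S:=(X_i)_{i\in S}$ and $S^c:=I\setminus S$. The set of systems indexed by $\{1,\dots,N\}$ is denoted by $\cX(d,N)$, and $\Lambda:=\{0,\dots,d-1\}^N$ is their space of configurations. We write $\Ent$ for entropy and $\MI$ for mutual information. The following notions come from \cite{BZ1}.

\begin{definition}
A {\bf system of coefficients} $c$ assigns to each finite $I\subset\N^*$ a probability vector $(c^I_S)_{S\subset I}$ with $c^I_S=c^I_{S^c}$. It defines the {\bf mutual information functional}
\[
\I^c(X):=\sum_{S\subset I}c^I_S\,\MI(X_S,X_{S^c}).
\]
This functional is {\bf non-null} if $c^I_S>0$ for some $I$ and some $S\notin\{\emptyset,I\}$. It is an {\bf intricacy} if it is
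\begin{enumerate}
\item {\bf exchangeable}: its value is unchanged when a system is reindexed by a bijection;
\item {\bf weakly additive}: $\I^c(X,X')=\I^c(X)+\I^c(X')$ whenever $X$ and $X'$ are independent systems with disjoint index sets.
\end{enumerate}
\end{definition}

Neural complexity is the functional with coefficients
\begin{equation}\label{est}
c^I_S=\frac1{|I|+1}\binom{|I|}{|S|}^{-1}.
\end{equation}

\subsection{Main results}
We begin with the classification, Theorem 1.2 of \cite{BZ1}. (All references to \cite{BZ1} are to the arXiv text.) A law on $[0,1]$ is {\bf symmetric} if it is invariant under $y\mapsto1-y$.

\begin{theorem}\label{thm:class}
Let $c$ be a system of coefficients.
\begin{enumerate}
\item $\I^c$ is an intricacy if and only if, for some symmetric probability measure $\lambda_c$ on $[0,1]$ and all $S\subset I$,
\begin{equation}\label{rep}
c^I_S=\int_{[0,1]}y^{|S|}(1-y)^{|I|-|S|}\,\lambda_c(dy).
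\end{equation}
In that case $c^I_S=\bbP(\cZ\cap I=S)$, where $\cZ:=\{i\in\N^*:Y_i\geq W_c\}$, the variables $W_c,Y_1,Y_2,\dots$ are independent, $W_c$ has law $\lambda_c$, and each $Y_i$ is uniform on $[0,1]$.
\item An intricacy determines its measure $\lambda_c$. It is non-null if and only if $\lambda_c(]0,1[)>0$, and then all its coefficients are positive.
\item Neural complexity is an intricacy, and its measure is Lebesgue measure.
\end{enumerate}
\end{theorem}

We turn to maximal values. Let $\I^c(d,N)$ be the supremum of $\I^c$ on $\cX(d,N)$, and let $\I^c(d,N,x)$ be the supremum under the constraint $\Ent(X)=xN\log d$, where $x\in[0,1]$. For an intricacy, set
\[
\kappa_c:=2\,\E\big(W_c(1-W_c)\big),\qquad
i^c(x):=\E\big(\min\{x,1-x,W_c,1-W_c\}\big).
\]
The next statement is Theorem 1.3 of \cite{BZ1}, together with the values of the limits found in \cite{BZ2}.

\begin{theorem}\label{thm:growth}
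Let $\I^c$ be a non-null intricacy and $x\in[0,1]$.
\begin{enumerate}
\item The limits
\[
\I^c(d):=\lim_{N\to\infty}\frac{\I^c(d,N)}N,\qquad
\I^c(d,x):=\lim_{N\to\infty}\frac{\I^c(d,N,x)}N
\]
exist, and are equal to $i^c(1/2)\log d$ and $i^c(x)\log d$. Moreover $\kappa_c>0$ and
\begin{equation}\label{bounds}
[x\wedge(1-x)]\,\kappa_c\leq\frac{\I^c(d,x)}{\log d}\leq\frac{\I^c(d)}{\log d}\leq\frac12.
\end{equation}
\item For every non-negative sequence $\delta_N\to0$,
\[
\I^c(d,x)=\lim_{N\to\infty}\frac1N\sup\left\{\I^c(X):X\in\cX(d,N),\ \left|\frac{\Ent(X)}{N\log d}-x\right|\leq\delta_N\right\}.
\]
\end{enumerate}
\end{theorem}

A system is {\bf exchangeable} if permuting its variables does not change its law. Theorem 1.5 of \cite{BZ1} bounds the intricacy of such systems by $o(N^{2/3+\epsilon})$, and a logarithmic bound is suggested there on numerical grounds.

\begin{theorem}\label{thm:exch}
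Let $\I^c$ be an intricacy.
\begin{enumerate}
\item Every exchangeable $X\in\cX(d,N)$ satisfies $\I^c(X)\leq(d-1)\log(N+1)$.
\item If $\I^c$ is non-null and $N$ is large, then $\I^c$ has more than one maximizing law on $\Lambda$, and none of them is exchangeable.
\end{enumerate}
\end{theorem}

The non-null hypothesis in (2) is implicit in \cite{BZ1}. It is needed, since every system maximizes the zero functional.

Finally, Theorem 1.6 of \cite{BZ1} says that maximizers omit a fixed positive fraction of $\Lambda$. The experiments reported in \cite[\S6]{BZ1} point to supports of size about $d^{N/2}$.

\begin{theorem}\label{thm:supp}
Let $\I^c$ be a non-null intricacy. Let $M$ be the number of configurations charged by a maximizer of $\I^c$ on $\cX(d,N)$.
\begin{enumerate}
\item $M/d^N\to0$ as $N\to\infty$, uniformly over the maximizers.
\item For neural complexity, $d^{(N-5)/2}\leq M\leq d^{(N+5)/2}$.
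\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier proofs}
The proof of Theorem \ref{thm:class} in \cite{BZ1} has three stages. An induction on $|S|$ shows that the functional determines its coefficients. The axioms are then translated into a projectivity relation. Finally, Hausdorff's moment theorem is applied to iterated differences of the coefficients. Our test systems are a variant of the synchronized systems of \cite[\S2.3]{BZ1}. We observe that their intricacy is an affine function of one inclusion probability of the random subset, to which both axioms apply at once. This removes the first two stages. The moment theorem is replaced by a few lines of sampling, as in the classical proofs of de Finetti's theorem \cite[VII.4]{Feller}, \cite{DF}.

The proof of Theorem \ref{thm:growth} in \cite{BZ1} uses explicit examples for the lower bound, super-additivity for the limits, and two lemmas on mixtures to adjust the entropy. The limits are identified in \cite{BZ2} by a separate study of empirical measures of random points. From \cite{BZ2} we take the upper bound, the function $i^c$ with its binomial approximation, and the idea of a random support. The change is that we fix the entropy first and then apply a random \emph{permutation} of $\Lambda$, which preserves it exactly. The marginals are controlled by the collision estimate familiar from privacy amplification \cite{BBCM}. This gives one two-sided inequality, uniform in $x$, from which the whole theorem is read off.

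For Theorem \ref{thm:exch}, conditioning on symbol counts replaces the Stirling and large deviation estimates of \cite{BZ1}. This is a standard device for exchangeable vectors, see \cite{DF,GK}, and logarithmic mutual information is known in mean-field spin models \cite{CRS}. For Theorem \ref{thm:supp} we use a second derivative, as \cite{BZ1} does, but we move towards a Dirac mass and average over its position. First order conditions like the one behind our lower bound were studied for information divergence by Mat\'u\v s \cite{Matus}.

\subsection{Further questions}
Proposition \ref{prop:max} locates the maximum at given entropy within $2\log3$. It would be interesting to know the asymptotic size of this gap. We also leave open the exact order of $M$ for a general measure $\lambda_c$.

\subsection{Organization of the paper}
Sec.~\ref{sec:basic} contains two identities. Theorems \ref{thm:class}, \ref{thm:growth}, \ref{thm:exch} and \ref{thm:supp} are proved in Secs.~\ref{sec:class}, \ref{sec:growth}, \ref{sec:exch} and \ref{sec:supp} respectively.

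\section{Two identities}\label{sec:basic}

Let $c$ be any system of coefficients, and let $Z_I$ be a random subset of $I$ with $\bbP(Z_I=S)=c^I_S$. Since $Z_I$ and its complement have the same law, the definition of mutual information gives
\begin{equation}\label{ent}
\I^c(X)=2\sum_{S\subset I}c^I_S\,\Ent(X_S)-\Ent(X).
\end{equation}

\begin{lemma}[A shared bit]
Let $\emptyset\neq K\subset I$ and let $\xi$ be uniform on $\{0,1\}$. Let $X^{K,I}$ be the system equal to $\xi$ on $K$ and to $0$ on $I\setminus K$. Then
\begin{equation}\label{test}
\I^c(X^{K,I})=\big(1-2\,\bbP(K\subset Z_I)\big)\log2.
\end{equation}
\end{lemma}

\begin{proof}
The mutual information across $(S,S^c)$ is $0$ if $K\subset S$ or $K\subset S^c$, and is $\log2$ otherwise. For $S=Z_I$, these two inclusions are disjoint events of equal probability.
\end{proof}

\section{Classification of intricacies}\label{sec:class}

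In this section we prove Theorem \ref{thm:class}.

\subsection{From the axioms to the measure}
Let $\I^c$ be an intricacy. The system $X^{K,I}$ is obtained from $X^{K,K}$ by adjoining constants, which form an independent system of zero intricacy. By the two axioms, the left side of \eqref{test} therefore depends only on $|K|$. Hence there are numbers $m_0=1,m_1,m_2,\dots$ such that
\[
\bbP(K\subset Z_I)=m_{|K|}\qquad\text{for all }K\subset I.
\]

Take $I=\{1,\dots,N\}$ and $\beta_N:=|Z_I|/N$. Draw $k$ uniform indices in $I$, independently of each other and of $Z_I$. They all lie in $Z_I$ with probability $\E(\beta_N^k)$. Given that they are distinct, the probability is $m_k$, and they are distinct with probability tending to $1$ as $N\to\infty$. Thus $\E(\beta_N^k)\to m_k$.

Let $\lambda_c$ be a weak limit point of the laws of $\beta_N$ on the compact interval $[0,1]$. It is symmetric, because these laws are, and its moments are the $m_k$. By inclusion--exclusion, for any $S\subset I$,
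\[
c^I_S=\sum_{T\subset S^c}(-1)^{|T|}\,\bbP(S\cup T\subset Z_I)
=\int_{[0,1]}\sum_{T\subset S^c}(-1)^{|T|}y^{|S|+|T|}\,\lambda_c(dy).
\]
The last integrand is $y^{|S|}(1-y)^{|S^c|}$, so \eqref{rep} holds.

\subsection{From the measure to the axioms}
Assume \eqref{rep} with $\lambda_c$ symmetric. Given $W_c$, the events $\{i\in\cZ\}$ are independent and have probability $1-W_c$. As $1-W_c$ has law $\lambda_c$, we get $\bbP(\cZ\cap I=S)=c^I_S$.

The coefficients depend only on $|S|$ and $|I|$, so $\I^c$ is exchangeable. If $X$ and $X'$ are independent, with disjoint index sets $I$ and $J$, then
\[
\Ent\big((X,X')_S\big)=\Ent(X_{S\cap I})+\Ent(X'_{S\cap J}),\qquad S\subset I\cup J.
\]
Averaging over the law of $S=\cZ\cap(I\cup J)$ and using \eqref{ent} gives weak additivity. Assertion (1) is proved.

\subsection{Assertions (2) and (3)}
By \eqref{test} with $K=I$, the functional determines $c^I_I=\int y^{|I|}\lambda_c(dy)$ for every nonempty $I$. These moments determine $\lambda_c$, by the Weierstrass theorem. The integrand in \eqref{rep} is always positive on $]0,1[$, and it vanishes at $0$ and $1$ when $S\notin\{\emptyset,I\}$. This gives the rest of (2).

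For (3) we use Bayes' billiard argument. If $W_c$ is uniform, its rank among the i.i.d.\ variables $W_c,(Y_i)_{i\in I}$ is uniform. So $|\cZ\cap I|$ is uniform on $\{0,\dots,|I|\}$. Subsets of the same size are equally likely, hence $\bbP(\cZ\cap I=S)$ is given by \eqref{est}. \qed

\section{Growth of maximal intricacies}\label{sec:growth}

In this section we prove Theorem \ref{thm:growth}. From now on $I=\{1,\dots,N\}$.

\subsection{Random relabelling}

\begin{prop}\label{prop:max}
Let $\I^c$ be a mutual information functional and $x\in[0,1]$. Set $h:=xN\log d$ and
\[
F:=2\sum_{S\subset I}c^I_S\,\min\{h,|S|\log d\}-h.
\]
Then $F-2\log3\leq\I^c(d,N,x)\leq F$.
\end{prop}

\begin{proof}
If $\Ent(X)=h$, then $\Ent(X_S)\leq\min\{h,|S|\log d\}$. So the upper bound follows from \eqref{ent}.

Let $m:=\lfloor e^h\rfloor\geq e^h/2$. The laws on $\Lambda$ with all atoms at most $1/m$ form a convex set. It contains a uniform law on $m$ points, of entropy at most $h$, and the uniform law on $\Lambda$, of entropy at least $h$. By continuity it contains a law of entropy exactly $h$. Let $U,U'$ be independent with this law, so that $\bbP(U=U')\leq1/m\leq2e^{-h}$.

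For each permutation $\pi$ of $\Lambda$, the system $X^\pi:=\pi(U)$ has entropy $h$. Choose $\pi$ uniformly and independently of $U,U'$. Entropies of $X^\pi$ are computed with $\pi$ fixed, and $\E_\pi$ denotes the average over $\pi$. For $u\neq u'$, the configurations $\pi(u)$ and $\pi(u')$ agree on $S$ with probability $(d^{N-|S|}-1)/(d^N-1)\leq d^{-|S|}$. By \eqref{coll} and the convexity of $-\log$,
\[
\begin{split}
\E_\pi\Ent(X^\pi_S)&\geq-\log\bbP\big(\pi(U)_S=\pi(U')_S\big)\\
&\geq-\log\big(2e^{-h}+d^{-|S|}\big)\geq\min\{h,|S|\log d\}-\log3.
\end{split}
\]
Now \eqref{ent} gives $\E_\pi\I^c(X^\pi)\geq F-2\log3$, and some $\pi$ does at least as well as the average.
\end{proof}

\subsection{Proof of Theorem \ref{thm:growth}}
With $\beta_N:=|\cZ\cap I|/N$, we have
\[
\frac F{N\log d}=2\,\E(x\wedge\beta_N)-x,
\qquad
i^c(x)=2\,\E\big(x\wedge(1-W_c)\big)-x.
\]
The second formula follows from the symmetry of $W_c$ and the identity
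\[
x\wedge w+x\wedge(1-w)=x+\min\{x,1-x,w,1-w\}.
\]
Given $W_c$, the variable $\beta_N$ has mean $1-W_c$ and variance at most $1/(4N)$. So the two quantities differ by at most $1/\sqrt N$, and Proposition \ref{prop:max} yields
\begin{equation}\label{unif}
\sup_{x\in[0,1]}\left|\frac{\I^c(d,N,x)}{N\log d}-i^c(x)\right|\leq\frac1{\sqrt N}+\frac{2\log3}{N\log d}.
\end{equation}

By its definition, $i^c$ is continuous and is largest at $1/2$, where it is at most $1/2$. Taking suprema of the two functions in \eqref{unif} over $\{x\}$, over $[0,1]$, and over $[x-\delta_N,x+\delta_N]\cap[0,1]$ gives the three limits in the theorem. It also gives the last two inequalities of \eqref{bounds}.

For the first inequality, note that $a\wedge b\geq2ab$ when $a,b\in[0,1/2]$. Apply this to $a=x\wedge(1-x)$ and $b=W_c\wedge(1-W_c)\geq W_c(1-W_c)$, and take expectations. Finally $\kappa_c>0$ by Theorem \ref{thm:class}(2). \qed

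\section{Exchangeable systems and symmetry breaking}\label{sec:exch}

\begin{proof}[Proof of Theorem \ref{thm:exch}]
Let $X$ be exchangeable and $S\subset I$. Let $T$ record how many times each of the symbols $1,\dots,d-1$ occurs in $X_S$. It takes at most $(N+1)^{d-1}$ values.

Permutations of $S$ preserve the law of $X$, leave $(T,X_{S^c})$ unchanged, and act transitively on the words with given counts. Hence, given $(T,X_{S^c})$, the word $X_S$ is uniform among those with counts $T$. This conditional law depends only on $T$, so
\[
\Ent(X_S\,|\,X_{S^c})\geq\Ent(X_S\,|\,T,X_{S^c})=\Ent(X_S\,|\,T)=\Ent(X_S)-\Ent(T).
\]
Thus $\MI(X_S,X_{S^c})\leq\Ent(T)\leq(d-1)\log(N+1)$, and averaging over $S$ proves (1).

Maximizing laws exist by continuity and compactness. If $\I^c$ is non-null, the maximum grows linearly by Theorem \ref{thm:growth}. So for large $N$ no maximizer is exchangeable, and a suitable permutation of its variables produces a different maximizing law.
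\end{proof}

\section{The support of maximizers}\label{sec:supp}

In this section we prove Theorem \ref{thm:supp}. Let $\mu$ be a maximizing law, and let $\mu_S$ be its marginal on $S$. The number $M_S$ of points charged by $\mu_S$ satisfies $M_S\leq M\wedge d^{|S|}$. For $\omega\in\Lambda$ we consider
\[
\mu^t:=(1-t)\mu+t\delta_\omega,
\qquad\text{so that}\qquad
\mu^t_S=(1-t)\mu_S+t\delta_{\omega_S}.
\]

\subsection{Small support}

\begin{lemma}
Every maximizer satisfies
\begin{equation}\label{second}
M+1\leq2\sum_{S\subset I}c^I_S\,M_S.
\end{equation}
\end{lemma}

\begin{proof}
If $\mu(\omega)>0$, then $\mu^t$ is a probability measure for small $t$ of either sign. For any law $\nu$ with $\nu(a)>0$,
\[
\frac{\partial^2}{\partial t^2}\Big|_{t=0}\Ent\big((1-t)\nu+t\delta_a\big)
=-\sum_{b:\,\nu(b)>0}\frac{(\delta_a(b)-\nu(b))^2}{\nu(b)}=1-\frac1{\nu(a)}.
\]
The second derivative of $\I^c(\mu^t)$ at $0$ is non-positive. By \eqref{ent} this means
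\[
\frac1{\mu(\omega)}+1\leq2\sum_{S\subset I}\frac{c^I_S}{\mu_S(\omega_S)}.
\]
Multiply by $\mu(\omega)$ and sum over the support of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supp}(1)]
Let $N\geq2$. The sets $\emptyset$ and $I$ contribute $(c^I_\emptyset+c^I_I)(M+1)$ to the right side of \eqref{second}. Also
\[
1-c^I_\emptyset-c^I_I\geq\bbP(|\cZ\cap\{1,2\}|=1)=\kappa_c>0.
\]
For all other sets, the integral \eqref{rep} can be restricted to $]0,1[$. Hence, by the binomial formula,
\[
\kappa_c\,\frac M{d^N}\leq2\sum_{S\neq\emptyset,I}c^I_S\,d^{|S|-N}
\leq2\int_{]0,1[}\Big(y+\frac{1-y}d\Big)^N\lambda_c(dy).
\]
The right side does not depend on $\mu$, and it tends to $0$ by dominated convergence.
\end{proof}

\subsection{The case of neural complexity}
This last step is not needed for the theorems of \cite{BZ1}.

\begin{proof}[Proof of Theorem \ref{thm:supp}(2)]
Write $M=d^r$ with $0\leq r\leq N$. Under \eqref{est}, each size $k\in\{0,\dots,N\}$ has total weight $1/(N+1)$. Dividing \eqref{second} by $M$ gives
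\[
\frac{N+1}2\leq\sum_{k=0}^N\min\{1,d^{k-r}\}\leq(N-r+1)+2,
\]
since the terms with $k<r$ are bounded by a geometric series. Thus $r\leq(N+5)/2$.

Now let $\mu(\omega)=0$. As $t\downarrow0$,
\[
\Ent(\mu^t_S)=\Ent(\mu_S)+\un{\mu_S(\omega_S)=0}\,t\log(1/t)+O(t).
\]
By \eqref{ent} and maximality, $2\sum_Sc^I_S\,\un{\mu_S(\omega_S)=0}-1\leq0$, that is,
\[
\sum_{S\subset I}c^I_S\,\un{\mu_S(\omega_S)>0}\geq\frac12.
\]
This also holds, trivially, when $\mu(\omega)>0$. Averaging uniformly over $\omega\in\Lambda$ gives $\sum_Sc^I_SM_Sd^{-|S|}\geq1/2$. Therefore
\[
\frac{N+1}2\leq\sum_{k=0}^N\min\{1,d^{r-k}\}\leq(r+1)+2,
\]
and $r\geq(N-5)/2$.
\end{proof}

\appendix

\section{Facts about entropy}

All variables here take finitely many values. If $V$ has law $\nu$, then $\Ent(V)=\Ent(\nu):=-\sum_a\nu(a)\log\nu(a)$, with natural logarithms and $0\log0=0$. Conditional entropy and mutual information are defined by
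\[
\Ent(V\,|\,V'):=\Ent(V,V')-\Ent(V'),\qquad\MI(V,V'):=\Ent(V)-\Ent(V\,|\,V').
\]
We have used the following standard properties, see \cite[Ch.~2]{CT}.
\begin{itemize}
\item Entropy is continuous in the law. It is at most the logarithm of the number of values, with equality for a uniform law.
\item A function of $V$ has entropy at most $\Ent(V)$.
\item Entropy is additive over independent variables.
\item $\Ent(V\,|\,V',V'')\leq\Ent(V\,|\,V')$.
\end{itemize}
Finally, if $V'$ is an independent copy of $V$, Jensen's inequality gives
\begin{equation}\label{coll}
\Ent(V)=\E\big(-\log\nu(V)\big)\geq-\log\E\big(\nu(V)\big)=-\log\bbP(V=V').
\end{equation}

\end{document}
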